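# Quantum anharmonic oscillators: a Wronskian quantization condition without spherical symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** The eigenenergies of a one-dimensional or isotropic anharmonic oscillator are the zeros of a Wronskian. We extend this quantization condition, in any dimension, to polynomial potentials of degree $2N$ containing arbitrary anisotropic terms of degree up to $N-2$. The Wronskian becomes an infinite matrix, whose elements are given by finite sums of Gamma functions with a geometrically small error. One obtains explicit polynomials in the energy whose zeros converge geometrically to the eigenenergies, with the correct multiplicities and without spurious limits. As an illustration we treat the $\sum_i g_ix_i^2+|x|^{2N}$ oscillator. In one dimension we also prove that the series proposed for it by Gómez and Sesma converge, and give the exact Wronskian, for every coupling and energy.

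PACS number: 03.65.Ge

&nbsp;

Few models have been as useful as the anharmonic oscillator for finding out what a method of solving the Schrödinger equation can do. Its perturbation series diverges [1, 2], and many alternatives have been tried on it. One of the most attractive imitates the textbook treatment of the harmonic oscillator: the equation is solved by a power series, and the coefficient of the growing exponential is required to vanish. That coefficient is a Wronskian. As far as we know, it has been expressed in terms of the series coefficients only when the problem reduces to an ordinary differential equation. Our purpose is to remove this restriction for a wide class of oscillators, and to supply error bounds.

For ordinary equations, the connection between power series and asymptotic solutions was studied by Kohno [3] and Naundorf [4]. Gómez and Sesma [5] simplified Naundorf's procedure by comparing a formal expansion of the Wronskian with Heaviside's exponential series. For the potential $gx^2+x^{2N}$, $N\ge4$, they obtained a sum of $N+1$ infinite series, whose convergence they left unproved. A later variant [6], reproduced in [7], splits the exponential factor differently, deals with general polynomial potentials and takes up the mathematical questions left aside. It has been extended to spiked oscillators [8]. Certified algorithms for the related Stokes multipliers have appeared recently [9]. All this work concerns one variable.

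Our method keeps the two expansions of [5] and the splitting of [6], but has two other ingredients. The first is to regard the Wronskian as an operator on the sphere. This is the idea of the Jost function [10], used for non-central potentials vanishing at infinity in [11] and, in the form of multidimensional Evans functions, in [12, 13]. Here the potential is unbounded, and estimates uniform in the angular momentum have to be found. The second is to replace Heaviside's series by Green's identity, so that the error is bilinear in two residuals, as in Kohn's variational principle [14].

Let $x=r\omega\in\mathbb R^D$, with $D\ge1$ and $|\omega|=1$. We consider

$$
H=-\Delta+V,\qquad V(x)=V_0(r)+U(x),\qquad \deg U\le N-2, \tag{1}
$$

where $N\ge2$, $V_0$ is a real even polynomial with leading term $r^{2N}$, and $U$ is any real polynomial in $x$. By transferring a constant between them we may assume $V_0>0$. We put $R=N+1$.

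We denote by $\Pi_\ell$ the projector on the spherical harmonics of degree $\ell$, and write

$$
\hat\ell=\sum_\ell\ell\,\Pi_\ell,\qquad \Lambda=\hat\ell(\hat\ell+D-2),\qquad Q_L=\sum_{\ell>L}\Pi_\ell .
$$

For $D=1$ the sphere has two points, and $\ell=0,1$ is the parity. The symbols $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ stand for the integral of a product and the $L^2$ norm on the sphere. Positive constants $C$, $c$ depend only on $D$, $V$ and a bound for $|E|$.

Write $V-E=\sum_jv_j(\omega)r^j$. To each harmonic $Y$, of degree $\ell_0$, there corresponds a power series solution of $(H-E)u=0$,

$$
u_Y=\sum_{n\ge\ell_0}a_n(\omega)r^n,\qquad a_{\ell_0}=Y,\qquad
[n(n+D-2)-\Lambda]\,a_n=\sum_{j=0}^{2N}v_j\,a_{n-2-j}. \tag{2}
$$

It is made unique by requiring that $r^na_n$ be a polynomial in $x$ and that $\Pi_na_n=0$ for $n>\ell_0$.

For the solutions at infinity we need a polynomial $P$, with $P(0)=0$ and $P'=r^N+\sum_{j=1}^Np_jr^{N-j}$, and an exponent $\mu$. They are fixed by requiring that no power higher than $r^{N-2}$ survive in

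$$
E-V+P'^2-P''-(2\mu+D-1)\frac{P'}{r}=\sum_{j=1}^NB_j(\omega)\,r^{N-1-j}. \tag{3}
$$

Both depend only on $V_0$, and the $B_j$ are polynomials in $\omega$ of degree at most $N-2$. To each harmonic $Z$ there corresponds a formal solution

$$
w_Z=e^{-P}r^\mu\sum_{m\ge0}h_m(\omega)r^{-m},\qquad h_0=Z, \tag{4}
$$

with coefficients given by

$$
2m\,h_m=[\Lambda-(m-R-\mu)(m-R-\mu-D+2)]\,h_{m-R}-\sum_{j=1}^N[2p_j(m-j)+B_j]\,h_{m-j}. \tag{5}
$$

The Wronskian is

$$
\mathcal W[Z,Y]=\lim_{r\to\infty}r^{D-1}\big(\langle w_Z,\partial_ru_Y\rangle-\langle\partial_rw_Z,u_Y\rangle\big), \tag{6}
$$

where $w_Z$ is cut after any finite number of terms. The limit will be seen to exist and not to depend on the cut.

To evaluate it, put $P_1=P-r^R/R$ and expand $e^{-P_1}u_Y=\sum_nb_nr^n$. Let $M$ be a large multiple of 3, let $K=2M/3$, and define

$$
u^M=e^{P_1}\sum_{n<M}b_nr^n,\qquad w^K=e^{-P}r^\mu\sum_{m<K}h_mr^{-m}. \tag{7}
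$$

Only a few terms remain when $H-E$ acts on $u^M$:

$$
(H-E)u^M=e^{P_1}\sum_{j=M-2}^{M+2N-1}\rho_j(\omega)\,r^j. \tag{8}
$$

With them we form the following polynomial in $E$:

$$
S_M[Z,Y]=\sum_{m<K}\sum_jR^{\,s_{jm}-1}\,\Gamma(s_{jm})\,\langle h_m,\rho_j\rangle,\qquad s_{jm}=\frac{j-m+\mu+D}{R}. \tag{9}
$$

Our results are these.

> **(A)** *There are positive constants $\kappa_\ell$, independent of $E$, such that the numbers $\kappa_{\ell_0}\mathcal W[Z,Y]$ are the matrix elements of an operator $W(E)$ on the sphere. It is entire in $E$ and differs from the identity by a compact operator. Its kernel is isomorphic to the eigenspace of $H$ at $E$. For integer $p>4R(D-1)$, the zeros of the regularized determinant $\det_pW(E)$ are exactly the eigenenergies, with their multiplicities.*
>
> **(B)** *If $L\ge2$, $M\ge C$, and $Y$, $Z$ are normalized harmonics of degree at most $L$, then*
> $$\big|S_M[Z,Y]-\mathcal W[Z,Y]\big|\le (L!)^C\,3^{-M/R}\exp\big(CM^{N/R}\big). \tag{10}$$
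>
> **(C)** *Let $Y$ and $Z$ run over a real orthonormal basis of harmonics of degree at most $L$. Take any disc of the complex $E$ plane with no eigenenergy on its boundary. There is a constant $C_0$ such that, for large $L$ and $M\ge C_0L\log L$, the equation*
> $$\det\big(S_M[Z,Y]\big)=0 \tag{11}$$
> *has as many roots in the disc as $H$ has eigenenergies, multiplicities included. Roots and eigenenergies can be paired so as to differ by at most $C(L!)^{-\alpha}$, where $\alpha=1/(2NR)$.*

With $M$ proportional to $L\log L$, the error in (C) is thus at most $Ce^{-cM}$.

We begin the proof by showing that, for $Y$ and $Z$ as in (B),

$$
\|a_n\|,\ \|b_n\|\le(L!)^C\Big(\frac en\Big)^{n/R}e^{Cn^{N/R}},\qquad
\|h_m\|\le(L!)^C\Big(\frac m{2e}\Big)^{m/R}e^{Cm^{N/R}}. \tag{12}
$$

The difficulty is that the angular momentum grows along the recurrences. It is controlled by suitable weights. For the $a_n$ we take

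$$
G_n(\ell)=(2R)^{n/R}\,\Gamma\Big(1+\frac{n-\ell}{2R}\Big)\Gamma\Big(1+\frac{n+\ell+D-2}{2R}\Big),\qquad \bar a_n=\|G_n(\hat\ell)a_n\|.
$$

The component $\Pi_\ell a_n$, with $\ell\le n-2$, is obtained from (2) by dividing by

$$
d=(n-\ell)(n+\ell+D-2)=G_n(\ell)/G_{n-2R}(\ell),\qquad d\ge n .
$$

The term $j=2N$ therefore contributes at most $\bar a_{n-2R}$. Any other term connects $\ell$ with some $\ell'$ and lowers the two factors of $d$ by $2+j\mp(\ell-\ell')$. Both amounts lie between $2$ and $2N$, because $\ell'=\ell$ for the isotropic terms and $|\ell-\ell'|\le j\le N-2$ for the others. Hence $G_n(\ell)/G_{n-2-j}(\ell')\le Cd^{N/R}$, and

$$
\bar a_n\le\bar a_{n-2R}+Cn^{-1/R}\max_{k<n}\bar a_k .
$$

Since $\bar a_{\ell_0}\le(L!)^C$, we get $\bar a_n\le(L!)^C\exp(Cn^{N/R})$. Logarithmic convexity of $\Gamma$ and Stirling's formula give $G_n(\ell)\ge c\,n^{-C}(n/e)^{n/R}$, which proves the bound for $a_n$.

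It follows that (2) converges for all complex $r$, with

$$
\|e^{-P_1}u_Y\|\le(L!)^C\exp\big(|r|^R/R+C|r|^N\big).
$$

Cauchy's inequality on the circle $|r|=n^{1/R}$ then gives the bound for $b_n$.

The coefficient $h_m$ contains only degrees up to $L+Nm$. For $m<L+R$, the crude estimate $\|h_m\|\le(CL^2)^m$ suffices. For $m\ge L$ we use $\bar h_m=\|\exp(\Lambda/(Rm))h_m\|$, whose first $R$ values are at most $(L!)^C$. The bracket multiplying $h_{m-R}$ in (5) is bounded in modulus by

$$
(m^2+Cm)\Big(1+\frac{\Lambda}{m^2}\Big)\le(m^2+Cm)\exp\Big(\frac{\Lambda}{R(m-R)}-\frac{\Lambda}{Rm}\Big).
$$

Multiplication by $B_j$ changes $\Lambda$ by $O(m)$, and so raises the weight by at most a constant factor. Consequently

$$
\bar h_m\le(m/2+C)\,\bar h_{m-R}+C\sum_{j=1}^N\bar h_{m-j}.
$$

The running maximum of $\bar h_m(2e/m)^{m/R}$ thus grows at each step by a factor at most $1+Cm^{-1/R}$. This completes (12).

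Next we compare the partial waves of $H_0=-\Delta+V_0$ at zero energy. Let $\varphi_\ell$ be the regular radial solution and $\psi_\ell$ the decaying one. Since $V_0>0$, both are positive, $\varphi_\ell/r^\ell$ increases and $\psi_\ell$ decreases. By the Liouville–Green approximation [15], they can be normalized so that, as $r\to\infty$,

$$
\varphi_\ell\sim\tfrac12e^{P}r^{1-D-N-\mu},\qquad\psi_\ell\sim e^{-P}r^\mu,\qquad
\frac{\varphi_\ell'}{\varphi_\ell}\sim-\frac{\psi_\ell'}{\psi_\ell}\sim r^N. \tag{13}
$$

Then $r^{D-1}(\psi_\ell\varphi_\ell'-\psi_\ell'\varphi_\ell)=1$. We define $\kappa_\ell$ by $\varphi_\ell\sim\kappa_\ell r^\ell$ at the origin.

Put $y_\ell=r\varphi_\ell'/\varphi_\ell\ge\ell$, $\eta=y_{\ell+1}-y_\ell$ and $J=r^{D-2}\varphi_\ell\varphi_{\ell+1}$. The radial equations give

$$
r(J\eta)'=(2\ell+D-1)J,\qquad rJ'=(y_\ell+y_{\ell+1}+D-2)J\ge(2\ell+D-1)J .
$$

Both $J\eta$ and $J(1-\eta)$ are therefore non-decreasing, with non-negative limits at the origin. Hence $0\le\eta\le1$. In particular $y_\ell\ge y_0\ge cr^R$ for $r\ge1$, and in that range

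$$
r\eta'+cr^R\eta\le2\ell+D-1 .
$$

Divide by $r^{R+1}$ and integrate from $(1+\ell)^{1/R}$ to infinity, treating the first term by parts. The integral of $\eta/r$ over that interval is found to be at most $C$. By (13), $\log(\varphi_\ell/\varphi_{\ell+1})=\int_r^\infty\eta\,dt/t$. With the abbreviation $\xi_\ell=(1+\ell+r^R)^{1/R}$ we obtain

$$
1\le\frac{\varphi_\ell}{\varphi_{\ell+1}}\le C\,\frac{\xi_\ell}{r},\qquad r^{D-1}\varphi_\ell\psi_\ell\le C\,\xi_\ell^{-N}. \tag{14}
$$

The second inequality follows from $r^{D-1}\varphi_\ell\psi_\ell\le r/y_\ell$, except for $\ell=0$ and $r\le1$, where the left-hand side is bounded. The first one, used at $r=1$ and as $r\to0$, also shows that $(L!)^{-C}\le\kappa_\ell\le C$ for $\ell\le L$.

We can now construct $W(E)$. Let $\varphi(r)$ and $\psi(r)$ be the operators that multiply the harmonics of degree $\ell$ by $\varphi_\ell(r)$ and $\psi_\ell(r)$, and put

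$$
A(r)=r^{D-1}\,\psi(r)\,[U(r\omega)-E]\,\varphi(r).
$$

A homogeneous term of degree $j\le N-2$ in $U-E$ connects only degrees with $|\ell-\ell'|\le j$. For these, (14) gives $r^j\varphi_{\ell'}/\varphi_\ell\le C\xi_\ell^{\,j}$. So $A(r)$ is a band matrix, and

$$
\|\Pi_\ell A(r)\Pi_{\ell'}\|\le C\,\xi_\ell^{-2}.
$$

We shall also use the stronger norm $\|Y\|_*=\|(\hat\ell!)^\alpha Y\|$. Passing to it multiplies these blocks by at most $(1+\ell)^{\alpha N}\le\xi_\ell^{1/2}$. In the operator norm associated with either $\|\cdot\|$ or $\|\cdot\|_*$, therefore,

$$
\big\|(1+\hat\ell)^{1/(4R)}A(r)\big\|\le C(1+r)^{-5/4}. \tag{15}
$$

Writing a solution as $\varphi(r)\chi(r)$ and varying the constants leads to

$$
\chi(r)=Y+\int_0^r[1-\Theta(r,t)]A(t)\chi(t)\,dt,\qquad\Theta(r,t)=\frac{\psi(r)\varphi(t)}{\varphi(r)\psi(t)}. \tag{16}
$$

The diagonal operator $\Theta$ has entries in $[0,1]$, which tend to zero as $r\to\infty$. By (15), this Volterra equation has a unique bounded solution for every square integrable $Y$. The solution is entire in $E$ and satisfies $\|\chi(r)\|\le C\|Y\|$, and likewise for $\|\cdot\|_*$. We define

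$$
W(E)Y=\chi(\infty)=Y+\int_0^\infty A(t)\chi(t)\,dt. \tag{17}
$$

Then $(1+\hat\ell)^{1/(4R)}(W-1)$ is entire and bounded in both norms. Thus $W-1$ is compact, and belongs to the Schatten class of index $p$ when $p>4R(D-1)$. This makes $\det_pW$ an entire function [16].

Each partial wave of $\hat u_Y=\varphi\chi$ satisfies its radial equation and is regular at the origin. So $\hat u_Y$ is a weak, and hence analytic, solution of $(H-E)u=0$ in $\mathbb R^D$. If $Y$ has degree $\ell_0$, the condition $\chi(0)=Y$ shows that its Taylor series is $\kappa_{\ell_0}$ times (2). Hence $\hat u_Y=\kappa_{\ell_0}u_Y$. Moreover, (13) and (16) give, for each $\ell$ and $r\to\infty$,

$$
\Pi_\ell\hat u_Y=\varphi_\ell\,[\Pi_\ell WY+o(1)],\qquad\partial_r\Pi_\ell\hat u_Y=r^N\varphi_\ell\,[\Pi_\ell WY+o(1)].
$$

Only finitely many $\ell$ enter (6). The limit therefore exists, and $\kappa_{\ell_0}\mathcal W[Z,Y]=\langle Z,WY\rangle$.

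Let us identify the kernel of $W$. Call $\mathcal X$ the space of functions $u=\varphi\chi$ with norm $\sup_r\|\chi(r)\|$. Let $T=H_0^{-1}(U-E)$, where $H_0^{-1}$ acts on each partial wave through the Green function $\mathcal G_\ell(r,t)=\varphi_\ell(r_<)\psi_\ell(r_>)$. On $\mathcal X$,

$$
Tu=\varphi(r)\Big[\int_0^r\Theta A\chi\,dt+\int_r^\infty A\chi\,dt\Big], \tag{18}
$$

so that (16) and (17) yield

$$
\hat u_Y+T\hat u_Y=\varphi(r)\,W(E)Y. \tag{19}
$$

We need the following decay property: *if $u\in\mathcal X$ and $\|(u+Tu)(r)\|=O(\psi_0(r))$ at infinity, then $\|u(r)\|=O(\psi_0(r))$.* To prove it, note that

$$
\mathcal G_\ell(r,t)=\varphi_\ell(r)\varphi_\ell(t)\int_{r_>}^\infty\frac{s^{1-D}\,ds}{\varphi_\ell(s)^2}\le\mathcal G_0(r,t),
$$

because $y_\ell\ge y_0$. For $r\ge r_0\ge1$, the function $F(r)=\|u(r)\|$ thus obeys

$$
F\le C'\psi_0+\mathcal TF,\qquad\mathcal TF(r)=C\int_{r_0}^\infty\mathcal G_0(r,t)\,t^{N+D-3}F(t)\,dt,
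$$

where only $C'$ depends on $u$ and $r_0$. For both $f=\varphi_0$ and $f=\psi_0$ we have $\mathcal G_0(r,t)f(t)\le f(r)\varphi_0(t)\psi_0(t)$, since $\varphi_0/\psi_0$ increases. By (14), then, $\mathcal Tf\le f/2$ if $r_0$ is large. As $F=O(\varphi_0)$, iteration gives $F\le2C'\psi_0$.

If $WY=0$ and $Y\ne0$, this property and (19) show that $\hat u_Y$ is square integrable. It is an eigenfunction, because $H$ is essentially self-adjoint on $C_0^\infty$.

Conversely, let $\Psi$ be an eigenfunction, so that $\Psi+T\Psi=0$. The operator $T$ is compact on $L^2(\mathbb R^D)$, since $H_0^{-1/2}$ is compact and $(U-E)H_0^{-1/2}$ is bounded. Hence $Q_LT\to0$ in norm on $L^2(\mathbb R^D)$. By (15) and (18), the same is true on $\mathcal X$. For large $L$ we can write

$$
\Psi=\sum_{k\ge0}(-Q_LT)^k(1-Q_L)\Psi .
$$

Now $\Psi$ is smooth and bounded, so $\Pi_\ell\Psi=O(r^\ell)$ at the origin and $(1-Q_L)\Psi\in\mathcal X$. The series converges in both spaces, and therefore $\Psi=\varphi\chi\in\mathcal X$. By (18), the equation $\Psi+T\Psi=0$ is precisely (16) with $Y=-\int_0^\infty A\chi\,dt$, and then $WY=0$. Thus $Y\mapsto\hat u_Y$ is an isomorphism of the kernel onto the eigenspace.

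For the multiplicities we use the theory of Gohberg and Sigal [17]. Consider an analytic family $W(E)$, of the form identity plus compact, which is invertible somewhere. It has a finite multiplicity at each point where it is not invertible, and this is the order of the zero of its determinant. Suppose that the equations

$$
WY_0=0,\qquad WY_1+(\partial_EW)Y_0=0
$$

force $Y_0=0$. Then the multiplicity is $\dim\ker W$, and $W^{-1}$ has a simple pole. Finally, the sum of the multiplicities inside a contour is unchanged by a compact analytic perturbation $\delta W$ with $\|W^{-1}\delta W\|<1$ on the contour.

Let $Y_0$, $Y_1$ satisfy those two equations, and put $v=\hat u_{Y_1}+\partial_E\hat u_{Y_0}$. Then $(H-E)v=\hat u_{Y_0}$, and differentiation of (19) gives $v+Tv=H_0^{-1}\hat u_{Y_0}$. The right-hand side is $O(\psi_0)$, by the bounds on $\mathcal G_\ell$ just used. So $v$ is square integrable, and self-adjointness of $H$ forces $\hat u_{Y_0}=0$. This proves (A).

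We turn to (B). Apply Green's identity to $u_Y-u^M$ and $w^K$. The boundary term at the origin vanishes, because $M-K$ is large. At infinity $u^M$ contributes nothing, and $u_Y$ gives (6). Hence

$$
\mathcal W[Z,Y]=\int_0^\infty\langle w^K,(H-E)u^M\rangle\,r^{D-1}dr+\int_0^\infty\langle u_Y-u^M,(H-E)w^K\rangle\,r^{D-1}dr. \tag{20}
$$

By (7) and (8), the first integral is exactly $S_M[Z,Y]$.

To bound the second, let $\lesssim$ denote inequality up to a factor $(L!)^C\exp(CM^{N/R})$. From (5) and (12),

$$
(H-E)w^K=e^{-P}r^\mu\sum_{m=K}^{K+N}\tau_m\,r^{N-1-m},\qquad\|\tau_m\|\lesssim\Big(\frac K{2e}\Big)^{K/R}. \tag{21}
$$

For the other factor we have

$$
e^{-P_1}\|u_Y-u^M\|\lesssim
\begin{cases}(er^R/M)^{M/R},& r^R\le M,\\[2pt] r^Ce^{r^R/R},& r^R\ge M.\end{cases} \tag{22}
$$

The first line comes from summing (12) over $n\ge M$. One uses that $(eM/n)^{n/R}$ is at most $e^{M/R}$, and at most $(e/4)^{n/R}$ when $n\ge4M$. In the second line the two functions are bounded separately. For $u^M$ one uses $(er^R/n)^{n/R}\le e^{r^R/R}$, and for $u_Y$ the inequality $\|u_Y\|\le C\varphi_0/\kappa_{\ell_0}$.

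The region $r^R\le M$ gives an incomplete Gamma integral. Bounding it by the complete one, we find a contribution

$$
\lesssim\Big(\frac K{2e}\Big)^{K/R}\Big(\frac eM\Big)^{M/R}\Big(\frac{M-K}{e}\Big)^{(M-K)/R}=3^{-M/R}.
$$

The region $r^R\ge M$ contributes $\lesssim(K/(2eM))^{K/R}=(3e)^{-2M/(3R)}$, which is smaller. This proves (B). For comparison, the bounds (12) give the rate $2^{-M/R}$ for the series of [6, 7] cut at the $M$th Taylor coefficient. The gain comes from stopping the asymptotic series at $K=2M/3$.

To obtain (C), let $\mathcal E$ be the finite matrix with elements $\kappa_{\ell_0}(S_M-\mathcal W)[Z,Y]$. By (10), $C_0$ can be chosen so that its norm is at most $1/L!$, for both $\|\cdot\|$ and $\|\cdot\|_*$. The operator

$$
\widetilde W=1+(1-Q_L)(W-1)+\mathcal E
$$

is block triangular, and its determinant is a positive constant times that in (11). It differs from $W$ by $O(L^{-1/(4R)})$ in norm. The stability of multiplicities, applied to the given disc and to a small disc around each eigenenergy, gives the counting and the pairing.

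For the rate, let $\widetilde W(E)Y=0$ with $\|Y\|_*=1$. For a fixed large $L_0$ and all large $L$,

$$
\|Q_{L_0}Y\|_*\le CL_0^{-1/(4R)}+1/L!\le\tfrac12,
$$

whence $\|Y\|\ge c$. On the other hand,

$$
\|W(E)Y\|=\|Q_L(W-1)Y-\mathcal EY\|\le C(L!)^{-\alpha}.
$$

The poles of $W^{-1}$ are simple, so $\|W(E)^{-1}\|$ is at most $C$ divided by the distance from $E$ to the spectrum. That distance is therefore at most $C(L!)^{-\alpha}$, and (C) is proved.

As an illustration, take

$$
V(x)=\sum_{i=1}^Dg_ix_i^2+|x|^{2N},\qquad N\ge4, \tag{23}
$$

with arbitrary real $g_i$. Unless these are all equal, infinitely many partial waves are coupled. Here $P_1=0$ and $\mu=-(N+D-1)/2$. With $q=\sum_ig_i\omega_i^2$, the recurrences are

$$
[n(n+D-2)-\Lambda]\,a_n=-Ea_{n-2}+q\,a_{n-4}+a_{n-2R},
$$

$$
2m\,h_m=[\Lambda-(m-R-\mu)(m-R-\mu-D+2)]\,h_{m-R}-Eh_{m-N+1}+q\,h_{m-N+3}. \tag{24}
$$

The residuals are $\rho_j=-Ea_j+q\,a_{j-2}+a_{j-2N}$, where the $a_n$ with $n\ge M$ are replaced by zero. Nothing else is needed to write down (11).

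For $D=1$, (23) is the oscillator of [5], and we can answer the question left open there. Work on $x>0$. Let $u=x^\nu(1+\cdots)$, with $\nu=0$ or $1$, be the even or odd solution. Let $w\sim x^{-N/2}e^{-x^R/R}$ be the decaying one, so that $h_0=1$ and $q=g$ in (24). The coefficients of $v=e^{x^R/R}u=\sum_nd_nx^{n+\nu}$ obey

$$
(n+\nu)(n+\nu-1)\,d_n=2(n+\nu-1-N/2)\,d_{n-R}-Ed_{n-2}+g\,d_{n-4}. \tag{25}
$$

With $\lambda_k=(k+\nu+N/2)/R$, the quantities introduced in [5] are

$$
\gamma_k=-\sum_{m\ge0}(2m+R\lambda_k)\,d_{m+k}h_m,\qquad\beta_k=\Gamma(\lambda_k)\,(R/2)^{\lambda_k-1}\gamma_k. \tag{26}
$$

> **(D)** *For all $g$, $E$ and $k\ge1$, the series $\gamma_k$ converges. The convergence is absolute if $\lambda_k>1$, and*
> $$\beta_k+\beta_{k+1}+\cdots+\beta_{k+N}=uw'-u'w. \tag{27}$$

The quantization condition of [5] is the vanishing of (27) for $k=nR+1$. It is therefore valid for every $n\ge0$, and the threshold depending on $g$ and $E$ which was suspected there does not arise.

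To prove (D), write

$$
d_n=\frac{(2/R)^{n/R}}{\Gamma(1+\lambda_n)}\,\delta_n,\qquad h_m=(R/2)^{m/R}\,\Gamma(m/R)\,\epsilon_m\quad(m\ge1).
$$

Since $N\ge4$, the recurrences (25) and (24) become

$$
\delta_n=\delta_{n-R}+O(n^{-6/5})\max_{j<n}|\delta_j|,\qquad\epsilon_m=-\epsilon_{m-R}+O(m^{-6/5})\max_{j<m}|\epsilon_j| .
$$

Both sequences are bounded, and $\delta_n$ has a limit in each residue class modulo $R$. Call $\sigma$ the sum of these $R$ limits. The term $m=0$ of $\beta_k$ equals $-2(R/2)^{\lambda_0}\delta_k$. Each of the others is bounded, uniformly in $k$ and $m$, by a constant times the Beta function

$$
\frac{\Gamma(\lambda_k)\,\Gamma(m/R)}{\Gamma(\lambda_k+m/R)}. \tag{28}
$$

For fixed $k$ this is $O(m^{-\lambda_k})$, which gives the absolute convergence. For fixed $m$ it decreases to zero as $k\to\infty$. By dominated convergence, the left-hand side of (27) tends to $-2(R/2)^{\lambda_0}\sigma$.

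Next we show that this side does not depend on $k$. The function $v$ is annihilated by

$$
\mathcal L=\partial_x^2-2x^N\partial_x+E-gx^2-Nx^{N-1}.
$$

For any $K$, put $\tilde v=\sum_{m<K}h_mx^{-N/2-m}$ and $\Omega=v\tilde v'-v'\tilde v$. The coefficient of $x^{R(\lambda_k-1)}$ in $\Omega$ is the partial sum $\gamma_k^{(K)}$ of (26), and $\Omega'-2x^N\Omega=v\,\mathcal L\tilde v$. Here $\mathcal L\tilde v$ contains only the powers $x^{N/2-1-m}$ with $K\le m\le K+N$, and their coefficients are $O(m(R/2)^{m/R}\Gamma(m/R))$. Comparing the coefficients of $x^{R\lambda_k-1}$ gives

$$
R\lambda_k\,\gamma_{k+R}^{(K)}-2\gamma_k^{(K)}=O(K^{-\lambda_k}).
$$

Since $\lambda_k>0$, the series $\gamma_{k+R}$ converges absolutely. It follows that $\gamma_k$ converges and that $\beta_{k+R}=\beta_k$.

It remains to identify $\sigma$. For $t\to+\infty$ and any $\lambda>0$, one has $e^{-t}\sum_{j\ge0}t^{j+\lambda}/\Gamma(1+j+\lambda)\to1$. Using this in each residue class, with $t=2x^R/R$, we find

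$$
u=\big[(R/2)^{\lambda_0}\sigma+o(1)\big]\,x^{-N/2}e^{x^R/R}.
$$

Hence $uw'-u'w=-2(R/2)^{\lambda_0}\sigma$, which completes (D). The terms of (26) are controlled only by a power of $m$, so the finite sum (9) has the better error bound even in one dimension.

Some limitations should be mentioned. The restriction on the degree of $U$ is what makes (15) integrable. For higher degrees the exponents in (4) depend on the direction, and we make no claim about that case. In particular, the quartic oscillator is covered only when it is isotropic. We have not evaluated the constants in (10), and we report no numerical tests.

On the other hand, the isotropic part of the potential is an arbitrary confining even polynomial, and the anisotropic couplings need not be small. Any polynomial interaction, such as the Hénon–Heiles one for $N\ge5$ or $x_1^2x_2^2$ for $N\ge6$, falls within (1) once it is confined by $|x|^{2N}$. The method also determines the eigenfunctions, which are the solutions $\hat u_Y$ with $W(E)Y=0$.

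&nbsp;

**References**

[1] Bender C M and Wu T T 1969 *Phys. Rev.* **184** 1231

[2] Simon B 1970 *Ann. Phys., NY* **58** 76

[3] Kohno M 1974 *Hiroshima Math. J.* **4** 293

[4] Naundorf F 1976 *SIAM J. Math. Anal.* **7** 157

[5] Gómez F J and Sesma J 2005 *J. Phys. A: Math. Gen.* **38** 3193 (arXiv:quant-ph/0503087)

[6] Gómez F J and Sesma J 2007 *J. Comput. Appl. Math.* **207** 291

[7] Ferreira E M and Sesma J, Global solution of the cubic oscillator, arXiv:1601.02786

[8] Gómez F J and Sesma J, Spiked oscillators: exact solution, arXiv:1103.0736

[9] Loday-Richaud M, Mezzarobba M and Remy P, Rigorous numerical computation of the Stokes multipliers for linear differential equations with single level one, arXiv:2601.04901

[10] Jost R and Pais A 1951 *Phys. Rev.* **82** 840

[11] Rakityansky S A and Sofianos S A, Jost function for coupled partial waves, arXiv:nucl-th/9710001

[12] Gesztesy F, Latushkin Y and Zumbrun K, Derivatives of (modified) Fredholm determinants and stability of standing and traveling waves, arXiv:0802.1665

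[13] Cox G, Latushkin Y and Sukhtayev A, Fredholm determinants, Evans functions and Maslov indices for partial differential equations, arXiv:2206.07677

[14] Kohn W 1948 *Phys. Rev.* **74** 1763

[15] Olver F W J 1974 *Asymptotics and Special Functions* (New York: Academic) ch 6

[16] Simon B 2005 *Trace Ideals and Their Applications* 2nd edn (Providence, RI: American Mathematical Society) ch 9

[17] Gohberg I C and Sigal E I 1971 *Math. USSR Sb.* **13** 603
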